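\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\SS}{\mathbb{S}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\mesh}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\skw}{skw}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{Normal-normal continuous stresses of every order without enrichment
in three-dimensional linear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On tetrahedral meshes we pair symmetric stresses of degree $k$ that have continuous
normal-normal components with continuous displacements of degree $k+1$. For every $k\ge0$,
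the Hellinger--Reissner method with these two standard spaces is stable and locking free.
Up to data oscillation, its error is bounded by the best approximation of the stress by
discontinuous polynomials of degree $k$. The lowest-order stress element is constant and has
six degrees of freedom. For a clamped body, stability holds on all shape-regular meshes without
bubble functions or penalty terms. Other boundary conditions require bubbles only at vertices
whose opposite interior edges all have a valence divisible by four. For $k\ge1$, robustness in the
Poisson ratio uses the usual mesh condition of Taylor--Hood elements.
\end{abstract}

\section{Introduction and model problem}

Pointwise symmetric stress elements on tetrahedra are large. The $H(\div)$-conforming element of
Adams \& Cockburn \cite{AC} and Arnold \emph{et al.} \cite{AAW} has $162$ degrees of freedom.
Hu \& Zhang \cite{HZ} lowered this number to $48$, still with quartic polynomials, and
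Hu \emph{et al.} \cite{HMS} reached cubic polynomials under conditions on the mesh.
Pechstein \& Sch\"oberl \cite{PS1,PS2} instead ask only for continuous normal-normal
components. Their TDNNS method uses stresses and N\'ed\'elec displacements of the same degree
$k\ge1$. Its known error estimates give order $k$ for the stress, one less than the stress space
permits. Carstensen \& Heuer \cite{CH2,CH3} combined normal-normal continuous stresses with
traces of continuous displacements and obtained a locking-free method. On tetrahedra it uses a
quadratic element with $30$ degrees of freedom and approximates the stress to first order.

In this paper we show that no special stress element is needed. We take all normal-normal
continuous tensors of degree $k$ and all continuous vector fields of degree $k+1$, and insert
them into the classical Hellinger--Reissner principle in $L_2\times H^1$. The method
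\begin{itemize}\setlength\itemsep{0em}
\item exists for every $k\ge0$, with $6$, $24$, $60,\ldots$ stress degrees of freedom per element,
\item has no vertex or edge degrees of freedom for the stress and no penalty terms,
\item covers clamped, sliding, simply supported and stress-free boundaries, and
\item converges with the optimal order $k+1$, uniformly in the Poisson ratio.
\end{itemize}
In particular, the first-order stress accuracy of \cite{CH3} is attained by piecewise constants,
and piecewise linear stresses give second order. The main error estimate is
\begin{equation}\label{intro}
  \|\sigma-\sigma_h\|+\|u-u_h\|_1\lesssim\|\sigma-\Pi^k\sigma\|+\osc(f),
\end{equation}
where $\Pi^k$ is the $L_2$-projection onto \emph{discontinuous} piecewise polynomials of
degree $k$. Bounds of this type are known for first-order nonconforming methods \cite{CS} and for
a stabilized hybrid high-order method \cite{CT}. Locking-free linear elements without
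stabilization are delicate in three dimensions: the direct analogues of the Kouhia--Stenberg
element are unstable \cite{HS}, and the element of Zhang \cite{Zhang} needs split meshes.

The difficulty is the inf-sup condition. The stress space does not contain the discrete strains,
and there is no elementwise argument, since strains can be orthogonal to all stresses supported
in an element. Our proof is combinatorial. The part of a strain that these stresses do not see
splits into scalar functions, one for each vertex. When such a function is carried around an
edge, it changes sign at every second element. It therefore vanishes unless the valence of the
edge is a multiple of four. For clamped bodies, the remaining vertices are handled by Korn's
first identity and Euler's formula.

We use several known tools: the normal-normal continuous spaces of \cite{PS1}, the Regge spaces
of \cite{Chr,Li} and the map $E\mapsto E-\tr(E)\id$ between the two \cite{Li}, a compactness
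argument on macro-elements as in \cite{Sten}, and the Taylor--Hood analysis of
\cite{Ver84,Boffi}. The parity of edge valences also matters, in a different way, in \cite{HMS}.
We give up one feature of \cite{CH3}: equilibrium holds in the Galerkin sense, not elementwise.
Our constants depend on $k$, and we report no numerical experiments.

{\bf Model problem.}
Let $\Omega\subset\R^3$ be a bounded, connected, polyhedral Lipschitz domain with boundary
$\Gamma$ and exterior unit normal $n$, and write $\pi_tv:=v-(v\cdot n)n$.
Let $\Gamma_t,\Gamma_n\subset\Gamma$ be finite, possibly empty, unions of closed polygons.
For $f\in L_2(\Omega;\R^3)$ we consider
\begin{equation}\label{model}
\begin{aligned}
  &\AA\sigma=\eps(u),\quad-\div\sigma=f&&\text{in }\Omega,\\
  &\pi_tu=0\ \text{ on }\Gamma_t,&&\pi_t(\sigma n)=0\ \text{ on }\Gamma\setminus\Gamma_t,\\
  &u\cdot n=0\ \text{ on }\Gamma_n,&&n\cdot\sigma n=0\ \text{ on }\Gamma\setminus\Gamma_n.
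\end{aligned}
\end{equation}
This includes the four types of boundary conditions in \cite{CH3}, with homogeneous data.
The clamped body is the case $\Gamma_t=\Gamma_n=\Gamma$. Here $\eps(u)$ is the symmetric
gradient and
\begin{equation}\label{compl}
  \AA\tau=\frac1{2\mu}\dev\tau+\frac{\tr(\tau)}{3(3\lambda+2\mu)}\id,\qquad
  \dev\tau:=\tau-\frac13\tr(\tau)\id,
\end{equation}
with fixed $\mu>0$ and arbitrary $\lambda>0$. We assume that
\[
  V:=\{v\in H^1(\Omega;\R^3);\ \pi_tv=0\text{ on }\Gamma_t,\ v\cdot n=0\text{ on }\Gamma_n\}
\]
contains no nonzero rigid motion, so that Korn's inequality holds in $V$.

{\bf Overview.}
Section~\ref{sec_frame} fixes notation and splits symmetric tensors on a tetrahedron.
Section~\ref{sec_mixed} recalls the mixed formulation. Section~\ref{sec_fem} contains the
discrete analysis. We define the stress space in \S\ref{sec_el} and study its pairing with
tangential-tangential continuous tensors in \S\ref{sec_dual}. The inf-sup condition is
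Theorem~\ref{thm_infsup} in \S\ref{sec_infsup}. In \S\ref{sec_conv} we prove locking-free
convergence (Theorem~\ref{thm_conv}) and a robust a posteriori estimate
(Proposition~\ref{prop_apost}).

We write $a\lesssim b$ if $a\le Cb$ with a constant $C$ that depends only on $k$, $\mu$,
$\Omega$, $\Gamma_t$, $\Gamma_n$ and the shape regularity of the mesh. It never depends on
$\lambda$ or the mesh size. The notation $a\simeq b$ means $a\lesssim b\lesssim a$.

\section{Analytical framework}\label{sec_frame}

\subsection{Notation and an approximation result}

We denote the symmetric $3\times3$ matrices by $\SS$, the $L_2(\omega)$ inner product and norm
by $(\cdot,\cdot)_\omega$ and $\|\cdot\|_\omega$, and the $H^s(\Omega)$ norm by $\|\cdot\|_s$.
The index $\omega=\Omega$ is omitted. We set $\skw\nabla v:=\nabla v-\eps(v)$.

Let $\mesh$ be a conforming, shape-regular mesh of at least two tetrahedra that resolves
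$\Gamma_t$ and $\Gamma_n$. It need not be quasi-uniform. Diameters of elements and faces are
$h_T$ and $h_F$. The function $h_\mesh$ equals $h_T$ on $T$, and $h:=\max h_T$.
For vertices $a,b$ we write $t_{ab}:=b-a$. The hat function of $a$ is $\lambda_a$, and
$\omega_a$ is its support. Since $\Omega$ is Lipschitz, the elements that contain a given point
are connected through faces containing that point. The \emph{valence} of an interior edge is the
number of elements containing it. An edge is \emph{opposite} to a vertex $a$ if both belong to
one element and $a$ is not an endpoint of the edge. The jump $[\,\cdot\,]$ on a boundary face is
the trace, and $\div_\mesh$, $\nabla_\mesh$ act elementwise.

We use polynomial spaces $P^k(T;U)$ and piecewise polynomial spaces $P^k(\mesh;U)$, with
$P^{-1}=\{0\}$ and $U=\R$ omitted. The $L_2$-projection onto $P^k(\mesh;U)$ is $\Pi^k$, and
$\osc(f):=\|h_\mesh(f-\Pi^kf)\|$. For a fixed $k\ge0$, the displacement space is
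\[
  V_h:=V\cap P^{k+1}(\mesh;\R^3).
\]
The following is a version for strains of the localization in \cite{Veeser}.

\begin{lemma}[displacement approximation]\label{la_avg}
For every $v\in V$ there is $v_h\in V_h$ with
\[
  \|h_\mesh^{-1}(v-v_h)\|+\|\nabla(v-v_h)\|\lesssim\|\eps(v)-\Pi^k\eps(v)\|.
\]
\end{lemma}

\begin{proof}
Put $\rho_T:=\|\eps(v)-\Pi^k\eps(v)\|_T$. Second derivatives of $v$ are combinations of first
derivatives of $\eps(v)$, so $\rho_T=0$ only if $v|_T\in P^{k+1}(T;\R^3)$. Korn's inequality
and compactness on a reference element, with the covariant transformation, give
$q_T\in P^{k+1}(T;\R^3)$ such that
\[
  h_T^{-1}\|v-q_T\|_T+h_T^{-1/2}\|v-q_T\|_{\partial T}+\|\nabla(v-q_T)\|_T\lesssim\rho_T.
\]
For a boundary face $F$, let $X_F\subset\R^3$ be the subspace of values admitted by $V$ on $F$.
For a Lagrange node $z$, let $X_z$ be the intersection of the spaces $X_F$ with $z\in F$, and
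$X_z=\R^3$ for interior nodes. Only finitely many subspaces occur, so
$\dist(\xi,X_z)\lesssim\sum_{F\ni z}\dist(\xi,X_F)$. Define $v_h(z)$ as the orthogonal
projection onto $X_z$ of $q_T(z)$, for one element $T\ni z$. Then $v_h\in V_h$.

The field $v$ has no jumps and takes values in $X_F$ on $F$. Inverse estimates on the faces
containing $z$ thus give $|v_h(z)-q_T(z)|\lesssim h_T^{-1/2}\sum_{K\ni z}\rho_K$ for every
$T\ni z$. Scaling and summation prove the claim.
\end{proof}

\subsection{Normal-normal and tangential-tangential components}

For an element $T$ and a vertex $a$ of $T$, let
$N_{T,a}:=\nabla\lambda_a\otimes\nabla\lambda_a\in\SS$. If $a,b,c$ are distinct vertices of $T$,
then
\begin{equation}\label{tNt}
  t_{ab}\cdot N_{T,j}\,t_{ac}=\delta_{aj}\qquad\text{for all vertices $j$ of $T$}.
\end{equation}
The four tensors $N_{T,a}$ are therefore linearly independent. Let $M_{T,a}$ be the dual basis of
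their span, $M_{T,a}:N_{T,b}=\delta_{ab}$, and let $\SS^0_T$ be the two-dimensional orthogonal
complement of this span in $\SS$. Up to scaling and elements of $\SS_T^0$, the $M_{T,a}$ are the
face tensors of \cite[\S4.1]{CH3}. Shape regularity gives $|N_{T,a}|\simeq h_T^{-2}$ and
$|M_{T,a}|\simeq h_T^2$.

We expand stresses $\tau$ and strains $E$ on $T$ in the two bases,
\begin{equation}\label{split}
  \tau=\sum_a\tau_{T,a}M_{T,a}+\tau^0,\qquad
  E=\sum_ae_{T,a}N_{T,a}+E^0,\qquad\tau^0,E^0\in\SS^0_T,
\end{equation}
with $\tau_{T,a}=\tau:N_{T,a}$ and $e_{T,a}=E:M_{T,a}$. Then
$E:\tau=\sum_ae_{T,a}\tau_{T,a}+E^0:\tau^0$. If $F$ is the face with vertices $a,b,c$ and $p$ is
the fourth vertex of $T$, then $|\nabla\lambda_p|=|F|/(3|T|)$ and \eqref{tNt} show that
\begin{equation}\label{traces}
  n\cdot\tau n=\frac{9|T|^2}{|F|^2}\,\tau_{T,p},\qquad
  t_{ab}\cdot E\,t_{ac}=e_{T,a}+t_{ab}\cdot E^0t_{ac}\qquad\text{on }F.
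\end{equation}
Thus the normal-normal component on a face belongs to the opposite vertex. Apart from $E^0$,
the three tangential-tangential components belong to the three vertices of the face.

\section{Mixed formulation}\label{sec_mixed}

Let $\Sigma:=L_2(\Omega;\SS)$ if $\Gamma_n\ne\Gamma$. If $\Gamma_n=\Gamma$, let $\Sigma$ consist
of the tensors $\tau\in L_2(\Omega;\SS)$ with $(\tr(\tau),1)=0$. The Hellinger--Reissner
formulation of \eqref{model} is: \emph{find $(\sigma,u)\in\Sigma\times V$ such that}
\begin{equation}\label{VF}
  B(\sigma,u;\tau,v):=(\AA\sigma,\tau)-(\eps(u),\tau)-(\sigma,\eps(v))=-(f,v)
  \qquad\forall(\tau,v)\in\Sigma\times V.
\end{equation}
If $\Gamma_n=\Gamma$, then \eqref{VF} also holds for $\tau=\id$, because $(\div u,1)=0$.
The next result is classical. We include the argument because we reuse it.

\begin{prop}[well-posedness]\label{prop_VF}
The form $B$ is bounded and defines an isomorphism from $\Sigma\times V$ onto its dual, with
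bounds independent of $\lambda$.
\end{prop}

\begin{proof}
For $\tau\in\Sigma$ and $p:=\tr(\tau)/3$ there is
\begin{equation}\label{divinv}
  v\in V\quad\text{with}\quad\div v=p,\qquad\|v\|_1\lesssim\|p\|.
\end{equation}
If $p$ has mean zero, a field $v\in H^1_0(\Omega;\R^3)$ does this. Otherwise
$\Gamma_n\neq\Gamma$. We then fix a smooth function $\phi$ whose trace is supported in a planar
part of $\Gamma\setminus\Gamma_n$ with normal $n_0$ and has integral one. The field $\phi n_0$
belongs to $V$, and we first subtract $(p,1)\div(\phi n_0)$ from $p$.

If $(\tau,\eps(w))=0$ for all $w\in V$, then $\|p\|^2=-(\dev\tau,\eps(v))$, and hence
$\|p\|\lesssim\|\dev\tau\|$. By \eqref{compl}, the form $(\AA\cdot,\cdot)$ is uniformly coercive
on such tensors, and it is bounded by $1/(2\mu)$. The inf-sup condition follows from
$\eps(V)\subset\Sigma$ and Korn's inequality. Brezzi's theorem \cite{BBF} completes the proof.
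\end{proof}

\section{Finite element approximation}\label{sec_fem}

\subsection{The stress element and the approximation space}\label{sec_el}

The stress element is $P^k(T;\SS)$ with the degrees of freedom
\begin{equation}\label{dof}
\begin{aligned}
  &(n\cdot\tau n,q)_F&&(q\in P^k(F),\ F\text{ a face of }T),\\
  &(\tau_{T,a},r)_T&&(r\in P^{k-1}(T),\ a\text{ a vertex of }T),\\
  &(\tau^0,\xi)_T&&(\xi\in P^k(T;\SS^0_T)).
\end{aligned}
\end{equation}
Their number is $6\dim P^k(T)$. If they all vanish, then $\tau_{T,a}\in\lambda_aP^{k-1}(T)$ by
\eqref{traces}, and so $\tau=0$. For $k=0$ there are one moment per face and two interior
moments. The global space is
\[
  P^k_{nn}(\mesh):=\{\tau\in P^k(\mesh;\SS);\ [n\cdot\tau n]=0\text{ on all faces }
  F\not\subset\Gamma_n\}.
\]

We call a vertex $a$ \emph{exceptional} if $a\notin\Gamma_t$ and the valence of every interior
edge opposite to $a$ is divisible by four. A single opposite edge of valence $3$, $5$, $6$ or $7$
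rules this out. For example, the Kuhn triangulation of $m^3$ cubes, $m\ge2$, has no exceptional
vertices: every vertex is opposite to a cube diagonal or an interior cube edge, and these have
valence six. We set
\begin{equation}\label{plain}
  \Sigma_h:=P^k_{nn}(\mesh)\qquad\text{if $\Gamma_t=\Gamma$ or if there is no exceptional vertex.}
\end{equation}
In the remaining case, every exceptional vertex $a$ selects one element $T_a\ni a$, and
\begin{equation}\label{enriched}
  \Sigma_h:=P^k_{nn}(\mesh)+\sum_{a\text{ exceptional}}\lambda_aP^k(T_a)M_{T_a,a}.
\end{equation}
The added functions are extended by zero. They have zero normal-normal components on all faces,
so they do not change the face unknowns.

We require that no element be selected by all four of its vertices. This can always be arranged.
If an element is selected four times, let one vertex of a face shared with a neighbor select that
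neighbor instead. The other two vertices of this face do not select the neighbor.

\begin{prop}[stress approximation]\label{prop_approx}
Let $\sigma$ be the stress in \eqref{VF}. Every $\xi\in P^{k+1}(\mesh;\SS)$ satisfies
\begin{equation}\label{eff}
\begin{aligned}
  \|h_\mesh(f+\div_\mesh\xi)\|^2+\sum_{F\not\subset\Gamma_n}h_F\|[n\cdot\xi n]\|_F^2
  &+\sum_{F\not\subset\Gamma_t}h_F\|[\pi_t(\xi n)]\|_F^2\\
  &\lesssim\|\sigma-\xi\|^2+\osc(f)^2,
\end{aligned}
\end{equation}
and
\[
  \inf_{\tau\in P^k_{nn}(\mesh)}\|\sigma-\tau\|\lesssim\|\sigma-\Pi^k\sigma\|+\osc(f).
\]
\end{prop}

\begin{proof}
Integration by parts gives
$(f+\div_\mesh\xi,v)-\sum_F([\xi n],v)_F=(\sigma-\xi,\eps(v))$ for $v\in V$.
Estimate \eqref{eff} is the standard efficiency bound \cite{Ver13}. It follows by testing with
element bubbles, normal face bubbles for $F\not\subset\Gamma_n$, and tangential face bubbles for
$F\not\subset\Gamma_t$, all of which lie in $V$.

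Now take $\xi=\Pi^k\sigma$. Define $\tau\in P^k_{nn}(\mesh)$ by averaging the face moments
\eqref{dof} of $\xi$ on interior faces, setting them to zero on $\Gamma\setminus\Gamma_n$, and
keeping all other moments. By scaling,
$\|\xi-\tau\|^2\lesssim\sum_{F\not\subset\Gamma_n}h_F\|[n\cdot\xi n]\|_F^2$, and \eqref{eff}
applies.
\end{proof}

\subsection{Duality with tangential-tangential continuous tensors}\label{sec_dual}

Let $R_h$ be the Regge space of all $E\in P^k(\mesh;\SS)$ with $[t\cdot Et']=0$ for all tangent
vectors $t,t'$ on interior faces and on faces in $\Gamma_t$. It contains $\eps(V_h)$.
For $E\in R_h$ we use the expansion \eqref{split}, and we write
\[
  G:=\text{the $L_2$-projection of $E$ onto $\Sigma_h$}.
\]
Then $|(E,\tau)|\le\|G\|_\omega\|\tau\|$ for every $\tau\in\Sigma_h$ supported in $\omega$.
The functions $e_aN_a$ on $\omega_a$ are defined by $e_{T,a}N_{T,a}$ on each $T\ni a$.
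All constants in \S\ref{sec_dual} and \S\ref{sec_infsup} depend only on $k$ and the shape
regularity, and on the parameter $\delta$ where it appears.

\begin{lemma}[transport]\label{la_transport}
Let $E\in R_h$ and $T\in\mesh$. Then
\begin{equation}\label{inner}
  \|E^0\|_T\le\|G\|_T,\qquad
  |(e_{T,a},\lambda_ar)_T|\lesssim h_T^2\|G\|_T\|r\|_T\quad(r\in P^{k-1}(T))
\end{equation}
for every vertex $a$ of $T$. If $a$ lies on a face of $T$ contained in $\Gamma_t$, then
\begin{equation}\label{bdry}
  \|e_{T,a}\|_T\lesssim h_T^2\|G\|_T.
\end{equation}
Let $T'$ share a face $F$ with $T$, and let $p\in T$ and $q\in T'$ be the vertices outside $F$.
Let $\Phi:T\to T'$ be the affine bijection that fixes $F$. Then
\begin{align}
  \|e_{T',a}\circ\Phi-e_{T,a}\|_T&\lesssim h_T^2\|G\|_{T\cup T'}
  \qquad(a\text{ a vertex of }F),\label{keep}\\
  \Bigl\|e_{T',q}\circ\Phi+\frac{|T'|}{|T|}e_{T,p}\Bigr\|_T&\lesssim h_T^2\|G\|_{T\cup T'}.
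  \label{flip}
\end{align}
\end{lemma}

\begin{proof}
The tensors $E^0$ and $\lambda_arM_{T,a}$ have zero normal-normal components on $\partial T$.
Their extensions by zero lie in $\Sigma_h$, and testing with them gives \eqref{inner}.

Let $F$ be a face of $T$ with vertices $a,b,c$, and let $p$ be the fourth vertex. Every
$d\in P^k(T)$ satisfies
\begin{equation}\label{normeq}
  \|d\|_T\lesssim h_T^{1/2}\|d\|_F+\sup_{r\in P^{k-1}(T),\ \|r\|_T\le1}(d,\lambda_ar)_T.
\end{equation}
Indeed, if the right-hand side vanishes, then $d=\lambda_pr$ with $r\in P^{k-1}(T)$ and
$(\lambda_pr,\lambda_ar)_T=0$, so $d=0$. Scaling gives the uniform constant.

Apply \eqref{normeq} to $d=e_{T',a}\circ\Phi-e_{T,a}$. Since $\Phi$ preserves barycentric
coordinates, \eqref{inner} on $T$ and $T'$ bounds the supremum. By \eqref{traces} and
$[t_{ab}\cdot Et_{ac}]=0$, the trace of $d$ on $F$ is, up to sign, the jump of
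$t_{ab}\cdot E^0t_{ac}$. An inverse estimate and \eqref{inner} bound this term, which proves
\eqref{keep}. The same argument with $d=e_{T,a}$ proves \eqref{bdry}.

Finally, for $\varphi\in P^k(T)$ set
\[
  \tau:=|T|^{-2}\varphi\,M_{T,p}\ \text{ on }T,\qquad
  \tau:=|T'|^{-2}(\varphi\circ\Phi^{-1})\,M_{T',q}\ \text{ on }T',
\]
and $\tau:=0$ elsewhere. By \eqref{traces}, $n\cdot\tau n=9\varphi/|F|^2$ on both sides of $F$,
and $n\cdot\tau n=0$ on all other faces. Hence $\tau\in\Sigma_h$. Moreover,
\[
  (E,\tau)=\frac1{|T||T'|}\Bigl(e_{T',q}\circ\Phi+\frac{|T'|}{|T|}e_{T,p},\ \varphi\Bigr)_T,
  \qquad\|\tau\|\lesssim h_T^{-4}\|\varphi\|_T.
\]
This gives \eqref{flip}.
\end{proof}

Let $\widetilde\omega_a$ be the union of the elements that touch $\omega_a$.

\begin{prop}[duality]\label{prop_dual}
Let $E\in R_h$. If the vertex $a$ is not exceptional, or if $\Sigma_h$ is given by
\eqref{enriched}, then
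\begin{equation}\label{vertex}
  \|e_aN_a\|_{\omega_a}\lesssim\|G\|_{\widetilde\omega_a}.
\end{equation}
Consequently, if $\Gamma_t\ne\Gamma$ or there is no exceptional vertex, then
$\|E\|\lesssim\|G\|$ for all $E\in R_h$.
\end{prop}

\begin{proof}
The patch $\omega_a$ has a bounded number of elements, which are connected through faces
containing $a$. By \eqref{keep}, it suffices to prove
$\|e_{T,a}\|_T\lesssim h_T^2\|G\|_{\widetilde\omega_a}$ for one element $T\ni a$.
If $a\in\Gamma_t$, this is \eqref{bdry}. If $a$ is exceptional and $T=T_a$, we test with
$\lambda_ae_{T,a}M_{T,a}\in\Sigma_h$ and use
$(\lambda_ae_{T,a},e_{T,a})_T\gtrsim\|e_{T,a}\|_T^2$.

In the remaining case, $a$ is opposite to an interior edge $bc$ whose valence $m$ is not
divisible by four. Number the elements around this edge cyclically, with indices modulo $m$, so
that $T_j$ has the vertices $b,c,p_j,p_{j+1}$ and $p_0=a$. Let $g_j\in P^k(T_0)$ be the pullback
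of $e_{T_j,p_j}$ under the affine map
$(b,c,p_0,p_1)\mapsto(b,c,p_j,p_{j+1})$.

Apply \eqref{flip} to the pair $T_j,T_{j+1}$, whose outer vertices are $p_j$ and $p_{j+2}$.
Then apply \eqref{keep} to the pair $T_{j+1},T_{j+2}$ and the vertex $p_{j+2}$. The composition
of the two maps $\Phi$ sends $(b,c,p_j,p_{j+1})$ to $(b,c,p_{j+2},p_{j+3})$. Therefore
\[
  \Bigl\|g_{j+2}+\frac{|T_{j+1}|}{|T_j|}\,g_j\Bigr\|_{T_0}
  \lesssim h_{T_0}^2\|G\|_{\widetilde\omega_a}.
\]
Steps of length two return to the index $0$ after $m$ steps if $m$ is odd, and after $m/2$ steps
if $m$ is even. In both cases the number of steps is odd and bounded. We obtain
$\|g_0+\kappa g_0\|_{T_0}\lesssim h_{T_0}^2\|G\|_{\widetilde\omega_a}$, where $\kappa>0$ is a
product of volume ratios. This proves \eqref{vertex}.

By \eqref{split} and \eqref{inner}, every $E\in R_h$ satisfies
\begin{equation}\label{sum}
  \|E\|^2\lesssim\|G\|^2+\sum_a\|e_aN_a\|_{\omega_a}^2.
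\end{equation}
The last assertion follows from the finite overlap of the patches.
\end{proof}

{\bf Remark.}
\emph{Some provision for exceptional vertices is needed in general. Let $\mesh$ consist of two
elements $T,T'$ as in Lemma~\ref{la_transport}, with $k=0$ and $\Gamma_t=\Gamma_n=\emptyset$.
The field equal to $|T|\lambda_p\nabla\lambda_p$ on $T$ and $-|T'|\lambda_q\nabla\lambda_q$ on
$T'$ is continuous. By \eqref{traces}, its nonzero strain is orthogonal to $P^0_{nn}(\mesh)$.}

\subsection{The inf-sup condition}\label{sec_infsup}

We now show that exceptional vertices need no bubbles when $\Gamma_t=\Gamma$. The next lemma
controls an arbitrary interior vertex in terms of the rotation.

\begin{lemma}[vertex patches]\label{la_patch}
For every $\delta>0$ there is a constant $C_\delta$ such that, for every interior vertex $a$,
every $v\in V_h$ and $E=\eps(v)$,
\[
  \|e_aN_a\|_{\omega_a}\le\delta\|\nabla v\|_{\omega_a}
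  +C_\delta\bigl(\|G\|_{\omega_a}+\|\skw\nabla v\|_{\omega_a}\bigr).
\]
\end{lemma}

\begin{proof}
{\bf 1. Passage to a limit.}
Suppose that the claim fails for some $\delta$. After translation and scaling, there is a
sequence of patches with $a=0$ and diameter one, and of fields with $\|\nabla v\|_{\omega_a}=1$,
such that
\[
  \|e_aN_a\|_{\omega_a}>\delta,\qquad\|G\|_{\omega_a}+\|\skw\nabla v\|_{\omega_a}\to0.
\]
We subtract the constant $v(a)$ from $v$ on the patch. Along a subsequence, the patches have the
same combinatorial type, and the vertices and the nodal values of $v$ converge.

We use only the following properties of the limit patch. Its elements are nondegenerate, and
neighbors lie on opposite sides of their common face. The faces opposite to $a$ form a
combinatorial triangulation of the sphere, the \emph{link} of $a$. Finally,
$\sum_T|T|\nabla\lambda_a|_T=0$.

The limit field $v$ is continuous across the faces containing $a$, and $e_a\ne0$. By
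\eqref{inner} and $\skw\nabla v=0$, it satisfies on each element
\begin{equation}\label{limit}
  \nabla v=\sum_be_{T,b}\,\nabla\lambda_b\otimes\nabla\lambda_b,\qquad
  e_{T,b}\perp\lambda_bP^{k-1}(T).
\end{equation}
Moreover, the left-hand sides of \eqref{keep} and \eqref{flip} vanish for all faces containing
$a$. We will deduce that $e_a=0$.

{\bf 2. One number per vertex.}
The row-wise curl of \eqref{limit} is
$\sum_b\nabla\lambda_b\otimes(\nabla e_{T,b}\times\nabla\lambda_b)=0$. The only linear relation
between the four vectors $\nabla\lambda_b$ is that their sum vanishes. Hence
$\nabla e_{T,b}\times\nabla\lambda_b$ does not depend on $b$. This vector is then orthogonal to
every $\nabla\lambda_b$, so it is zero. Thus $e_{T,b}$ is a polynomial in $\lambda_b$ alone.

The orthogonality in \eqref{limit} now gives $e_{T,b}=\beta_{T,b}J(\lambda_b)$, where $J$ is the
monic orthogonal polynomial of degree $k$ for the weight $s(1-s)^2$ on $(0,1)$. By \eqref{keep},
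$\beta_b:=\beta_{T,b}$ is the same for all elements of the patch that contain $b$. By
assumption, $\beta_a\ne0$.

Let $F=T\cap T'$ have the vertices $a,b,c$, and let $p\in T$, $q\in T'$ be the outer vertices.
Let $n_F$ be the unit normal pointing into $T$. Define numbers $\gamma_j=\gamma_j^F$ by
$\nabla\lambda_j|_T-\nabla\lambda_j|_{T'}=\gamma_jn_F$ for $j\in\{a,b,c,p,q\}$.
With $\widehat x_j:=(1,j)\in\R^4$ denoting the homogeneous coordinates of the vertex $j$, we have
\begin{equation}\label{dep}
  \sum_j\gamma_j\widehat x_j=0,\qquad
  \gamma_p=\frac{|F|}{3|T|}>0,\qquad\gamma_q=\frac{|F|}{3|T'|}>0,
\end{equation}
because $\sum_j\lambda_j\widehat x_j=(1,x)$ has no gradient jump. Relation \eqref{flip} becomes
\begin{equation}\label{opp}
  \beta_p\gamma_p=-\beta_q\gamma_q.
\end{equation}
The derivatives of $v$ along the edges of $F$ do not jump across $F$. By \eqref{limit},
\begin{equation}\label{tang}
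  \beta_a\gamma_aJ(\lambda_a)=\beta_b\gamma_bJ(\lambda_b)=\beta_c\gamma_cJ(\lambda_c)
  \qquad\text{on }F.
\end{equation}
Since $\sum_T|T|\nabla\lambda_a|_T=0$ and $\nabla\lambda_a\neq0$, there is a face $F\ni a$ with
$\gamma_a^F\ne0$.

If $k\ge1$, then $J$ is not constant, and $\lambda_a,\lambda_b$ are independent coordinates on
this face. So \eqref{tang} implies $\beta_a=0$, a contradiction. From now on let $k=0$, so that
$J=1$.

{\bf 3. Active vertices have at least eight neighbors.}
Call a vertex $b$ of the link \emph{active} if $\beta_b\ne0$. By \eqref{tang} on the face just
chosen, there is an active vertex. For any link vertex $b$, let $c_0,\ldots,c_{m-1}$ be its
neighbors in the link in cyclic order, where $m=\deg b$, and let $F_j$ be the face $abc_j$.
Relation \eqref{opp} for $F_j$ says:
\begin{equation}\label{alt}
  \text{$\beta_{c_{j-1}}$ and $\beta_{c_{j+1}}$ are both zero or have opposite signs.}
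\end{equation}
In particular, if $b$ has an active neighbor, then $m$ is divisible by four.

Let $b$ be active. If $c_j$ is inactive, then \eqref{tang} gives $\gamma_a=\gamma_b=0$ on $F_j$.
By \eqref{dep}, $c_j$ then lies in the open segment between $c_{j-1}$ and $c_{j+1}$. This cannot
hold for an extreme point of the convex hull of $c_0,\ldots,c_{m-1}$. So $b$ has an active
neighbor, say $c_0$, and $m$ is divisible by four.

Suppose that $m=4$. If $c_1$ is inactive, then so is $c_3$, and both lie in the open segment
between $c_0$ and $c_2$. This is impossible, since they lie on opposite sides of the plane of
$F_0$. Hence all four neighbors are active, and we may set
\[
  z_j:=\frac{\widehat x_a}{\beta_a}+\frac{\widehat x_b}{\beta_b}
  +\frac{\widehat x_{c_j}}{\beta_{c_j}}.
\]
Inserting \eqref{opp} and \eqref{tang} into \eqref{dep} for $F_j$ gives
$z_{j+1}-z_{j-1}=s_jz_j$ with $s_j\in\R$. We have $s_j\ne0$, because $c_{j+1}$ and $c_{j-1}$ are
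different points. Now $s_0z_0=z_1-z_3=-s_2z_2$, so $z_2$ is a multiple of $z_0$. Then
$s_1z_1=z_2-z_0$ shows that $z_1$ is a multiple of $z_0$ as well. This contradicts the linear
independence of $\widehat x_a,\widehat x_b,\widehat x_{c_0},\widehat x_{c_1}$.

We conclude that $\deg b\ge8$ for every active vertex $b$. By \eqref{alt}, either all neighbors
of $b$ are active, or active and inactive neighbors alternate.

{\bf 4. Euler's formula.}
Let $c$ be an inactive neighbor of an active vertex $b$. The two vertices next to $c$ in the cycle
around $b$ are active. So $c$ has two consecutive active neighbors. By \eqref{alt}, all neighbors
of $c$ are active and $\deg c\ge4$. Since the link is connected, every inactive vertex is of this
kind.

Let $n_0$ be the number of inactive vertices. Counting the edges between active and inactive
vertices gives $4n_0\le\frac12\sum_{b\text{ active}}\deg b$. Euler's formula for a triangulated
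sphere then yields
\[
  12=\sum_b(6-\deg b)\le2n_0+\sum_{b\text{ active}}(6-\deg b)
  \le\sum_{b\text{ active}}\Bigl(6-\frac34\deg b\Bigr)\le0.
\]
This contradiction completes the proof.
\end{proof}

\begin{theorem}[inf-sup condition]\label{thm_infsup}
Let $k\ge0$, and let $\Sigma_h$ be given by \eqref{plain} or \eqref{enriched}, as appropriate.
On every shape-regular mesh,
\[
  \|\eps(v)\|\le C\sup_{0\ne\tau\in\Sigma_h}\frac{(\eps(v),\tau)}{\|\tau\|}
  \qquad\forall v\in V_h,
\]
where $C$ depends only on $k$ and the shape regularity.
\end{theorem}

\begin{proof}
Let $E=\eps(v)$. The supremum equals $\|G\|$. If $\Gamma_t\ne\Gamma$, the claim follows from
Proposition~\ref{prop_dual}. So let $\Gamma_t=\Gamma$ and $\Sigma_h=P^k_{nn}(\mesh)$.

Consider $\tau:=\eps(v)-(\div v)\id$. On a face $F$ we have $n\cdot\tau n=-\div_F\pi_tv$, where
$\div_F$ is the surface divergence. This quantity is single-valued on interior faces and vanishes
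on $\Gamma$. Hence $\tau\in\Sigma_h$. On each element, integration by parts gives
\[
  \int_T\bigl(\nabla v:\nabla v^\top-(\div v)^2\bigr)
  =\sum_{F\subset\partial T}\int_F\bigl(\pi_tv\cdot\nabla(v\cdot n)-(v\cdot n)\div_F\pi_tv\bigr).
\]
In the sum over all elements, the interior faces cancel and the boundary faces contribute zero.
Since $\nabla v:\nabla v^\top=|\eps(v)|^2-|\skw\nabla v|^2$, we obtain Korn's first identity in
the form
\begin{equation}\label{korn}
  \|\skw\nabla v\|^2=\|E\|^2-\|\div v\|^2=(E,\tau)=(G,\tau)\le2\|G\|\,\|E\|.
\end{equation}
It also shows that $\|\nabla v\|^2\le2\|E\|^2$.

Boundary vertices lie on $\Gamma_t$ and are not exceptional. We insert \eqref{vertex} for them,
and Lemma~\ref{la_patch} for the interior vertices, into \eqref{sum}. With \eqref{korn}, this
gives
\[
  \|E\|\le C_0\delta\|E\|+C(\delta)\bigl(\|G\|+\|G\|^{1/2}\|E\|^{1/2}\bigr),
\]
where $C_0$ is independent of $\delta$. The choice $\delta=1/(2C_0)$ and Young's inequality finish
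the proof.
\end{proof}

\subsection{Finite element scheme and locking-free convergence}\label{sec_fem_conv}\label{sec_conv}

The scheme seeks \emph{$\sigma_h\in\Sigma_h$ and $u_h\in V_h$ such that}
\begin{subequations}\label{FEM}
\begin{alignat}{2}
  (\AA\sigma_h,\tau)-(\eps(u_h),\tau)&=0&\qquad&\forall\tau\in\Sigma_h,\label{FEMa}\\
  (\sigma_h,\eps(v))&=(f,v)&&\forall v\in V_h.\label{FEMb}
\end{alignat}
\end{subequations}
For robustness in $\lambda$ we assume from now on that
\begin{equation}\label{TH}
  \text{$k=0$,\quad or\quad every element has a vertex outside $\Gamma_t\cup\Gamma_n$.}
\end{equation}
For clamped bodies, the second alternative is the standard condition for Taylor--Hood elements
\cite{Boffi}.

\begin{lemma}[trace estimate]\label{la_trdev}
If $\tau\in\Sigma_h\cap\Sigma$ satisfies $(\tau,\eps(v))=0$ for all $v\in V_h$, then
$\|\tr(\tau)\|\lesssim\|\dev\tau\|$.
\end{lemma}

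\begin{proof}
Put $D:=\|\dev\tau\|$. We first construct $q\in P^k(\mesh)$, continuous if $k\ge1$, with
\begin{equation}\label{q}
  \|\tau-q\id\|+\Bigl(\sum_{F\not\subset\Gamma_n}h_F\|[q]\|_F^2\Bigr)^{1/2}\lesssim D.
\end{equation}
Every element $T$ has a vertex $b$ that has not selected $T$. Let $n_b$ be the unit normal of the
face opposite to $b$, and set $q|_T:=n_b\cdot\tau n_b$. The bubbles on $T$ do not contribute, so
$q|_T\in P^k(T)$. Also $\tau-q\id=\dev\tau-(n_b\cdot(\dev\tau)n_b)\id$. On faces
$F\not\subset\Gamma_n$ we have $[q]=[n\cdot(q\id-\tau)n]$, so an inverse estimate gives
\eqref{q}. If $k\ge1$, we replace $q$ by its continuous nodal average. The change is bounded by
the interior jumps, so \eqref{q} remains true.

The hypothesis on $\tau$, integration by parts, the trace inequality and \eqref{q} give
\begin{alignat}{2}
  |(q,\div w)|=|(q\id-\tau,\eps(w))|&\lesssim D\|\nabla w\|&\qquad&\forall w\in V_h,\label{qa}\\
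  |(q,\div w)+(\nabla_\mesh q,w)|&\lesssim D\bigl(\|h_\mesh^{-1}w\|+\|\nabla w\|\bigr)
  &&\forall w\in V.\label{qb}
\end{alignat}
We claim that $\|h_\mesh\nabla_\mesh q\|\lesssim D$. This is trivial for $k=0$. For $k\ge1$ take
\[
  w:=\sum_{ab}\lambda_a\lambda_b\,(t_{ab}\cdot\nabla q)\,t_{ab},
\]
where the sum runs over the edges with an endpoint outside $\Gamma_t\cup\Gamma_n$. The derivative
$t_{ab}\cdot\nabla q$ is continuous across faces containing $ab$, and $\lambda_a\lambda_b$
vanishes on all other faces. So $w\in V_h$. By \eqref{TH}, the edges in the sum span $\R^3$ on
every element. Scaling gives
\[
  (\nabla q,w)\gtrsim\|h_\mesh\nabla q\|^2,\qquad
  \|h_\mesh^{-1}w\|+\|\nabla w\|\lesssim\|h_\mesh\nabla q\|.
\]
The claim follows from \eqref{qa} and \eqref{qb}.

Finally, let $p=\tr(\tau)/3$. Take $v$ from \eqref{divinv} and $v_h$ from Lemma~\ref{la_avg}.
Then \eqref{q}, \eqref{qa}, \eqref{qb} and the claim yield
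\[
  \|p\|^2=(p-q,\div v)+(q,\div v_h)+(q,\div(v-v_h))\lesssim D\|v\|_1\lesssim D\|p\|.\qedhere
\]
\end{proof}

\begin{theorem}[locking-free convergence]\label{thm_conv}
Let $k\ge0$ and assume \eqref{TH}. Scheme \eqref{FEM} has a unique solution, and
\begin{equation}\label{err}
\begin{aligned}
  \|\sigma-\sigma_h\|+\|u-u_h\|_1
  &\lesssim\inf_{\tau\in\Sigma_h}\|\sigma-\tau\|+\inf_{v\in V_h}\|u-v\|_1\\
  &\lesssim\|\sigma-\Pi^k\sigma\|+\osc(f)
\end{aligned}
\end{equation}
uniformly in $\mesh$ and $\lambda\in(0,\infty)$. If $\sigma\in H^s(\Omega;\SS)$ with
$0<s\le k+1$ and $f\in H^r(\Omega;\R^3)$ with $r=\max\{0,s-1\}$, then
\[
  \|\sigma-\sigma_h\|+\|u-u_h\|_1\lesssim h^s\bigl(\|\sigma\|_s+\|f\|_r\bigr).
\]
Suppose in addition that, for some $0<s'\le1$, the stress $\chi$ generated by any load
$g\in L_2(\Omega;\R^3)$ satisfies $\|\chi\|_{s'}\lesssim\|g\|$. Then
\[
  \|u-u_h\|\lesssim h^{s+s'}\bigl(\|\sigma\|_s+\|f\|_r\bigr).
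\]
\end{theorem}

\begin{proof}
If $\Gamma_n=\Gamma$, then $\id\in\Sigma_h$, and \eqref{FEMa} with $\tau=\id$ is equivalent to
$\sigma_h\in\Sigma$. In this case, removing the component along $\id$ from a tensor $\tau$
changes neither $(\eps(v),\tau)$ nor membership in $\Sigma_h$. It increases neither $\|\tau\|$
nor $\|\sigma-\tau\|$. In all cases, therefore, \eqref{FEM} is the Galerkin method for \eqref{VF}
on $(\Sigma_h\cap\Sigma)\times V_h$.

Theorem~\ref{thm_infsup} and Korn's inequality give the inf-sup condition for this pair.
Lemma~\ref{la_trdev} and \eqref{compl} give coercivity of $(\AA\cdot,\cdot)$ on the discrete
kernel, uniformly in $\lambda$. Brezzi's theorem \cite{BBF} yields existence, uniqueness and the
first inequality in \eqref{err}. The second follows from Proposition~\ref{prop_approx},
Lemma~\ref{la_avg} and
\[
  \|\eps(u)-\Pi^k\eps(u)\|=\|\AA(\sigma-\Pi^k\sigma)\|\le\frac1{2\mu}\|\sigma-\Pi^k\sigma\|.
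\]
Standard estimates for $\Pi^k$ then give the order $s$.

For the last bound, let $(\chi,z)$ and $(\chi_h,z_h)$ be the exact and discrete solutions for the
load $g=u-u_h$. Symmetry of $B$ and Galerkin orthogonality give
\[
  \|g\|^2=-B(\sigma-\sigma_h,u-u_h;\chi-\chi_h,z-z_h).
\]
By \eqref{err}, $\|\chi-\chi_h\|+\|z-z_h\|_1\lesssim h^{s'}\|g\|$, and the assertion follows.
\end{proof}

{\bf Remark.}
\emph{In case \eqref{plain} we have $\|\sigma-\Pi^k\sigma\|\le\|\sigma-\sigma_h\|$. So, up to a
constant and oscillation, no approximation by piecewise polynomial stresses of degree $k$ is more
accurate.}

{\bf Remark.}
\emph{The conditions $[n\cdot\sigma_hn]=0$ can be imposed by multipliers in $P^k(F)$. The stress is
then eliminated element by element. By Theorem~\ref{thm_infsup} and the independence of the face
moments \eqref{dof}, the remaining system is symmetric and positive definite. For $k=0$ it has
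three unknowns per vertex and one per face, where the element of \cite{CH3} has three per vertex
and three per face.}

Since the method is conforming for \eqref{VF}, a posteriori error control is immediate. Define
\[
  \eta^2:=\|\AA\sigma_h-\eps(u_h)\|^2+\|h_\mesh(f+\div_\mesh\sigma_h)\|^2
  +\sum_{F\not\subset\Gamma_t}h_F\|[\pi_t(\sigma_hn)]\|_F^2.
\]

\begin{prop}[a posteriori estimate]\label{prop_apost}
Uniformly in $\mesh$ and $\lambda\in(0,\infty)$,
\[
  \|\sigma-\sigma_h\|+\|u-u_h\|_1\lesssim\eta
  \lesssim\|\sigma-\sigma_h\|+\|u-u_h\|_1+\osc(f).
\]
\end{prop}

\begin{proof}
By Proposition~\ref{prop_VF}, the error is bounded by $\|\AA\sigma_h-\eps(u_h)\|$ plus the dual
norm of $v\mapsto(f,v)-(\sigma_h,\eps(v))$ on $V$. This functional vanishes on $V_h$, so we may
replace $v$ by $v-v_h$ with $v_h$ from Lemma~\ref{la_avg}. We then integrate by parts on each
element. The normal-normal face terms vanish, and the trace inequality gives the first bound.
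The second follows from $\AA\sigma=\eps(u)$ and from \eqref{eff} with $\xi=\sigma_h$.
\end{proof}

\end{document}
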